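\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[colorlinks]{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global solutions under the null condition]{A short proof of global existence without time decay for nonlinear wave equations in 3D under the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou recently obtained global solutions of 3D quasilinear wave equations with the null condition, for data in unweighted Sobolev spaces with angular regularity. We give a simpler proof under a weaker smallness assumption. Null forms are estimated by the energy flux through light cones, and fractional regularity is propagated by interpolation. We also show that the global Lipschitz bound stated in their theorem is false, and we prove corrected versions of it.
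\end{abstract}

\maketitle

\section{Introduction}

Small, smooth and localized data give global solutions of quasilinear wave equations in $\R^{1+3}$ when the null condition holds. This is the theorem of Klainerman \cite{K} and Christodoulou \cite{C}. Later proofs require less of the data or use fewer symmetries; see for instance \cite{LNS,HY}. Facci and Metcalfe \cite{FM} use no decay in time, but their data carry spatial weights and many derivatives. Zhang and Zhou \cite{ZZ} removed the weights and reached the regularity of the classical local theory, by means of a div-curl lemma and bilinear estimates. The purpose of this paper is to prove their existence theorem in a simpler way.

The equation is
\begin{equation}\label{eq}
\Box u=\cN(u,u),\qquad (u,\pa_tu)|_{t=0}=(u_0,u_1),
\end{equation}
where $\Box=\pa_t^2-\Delta$, $u$ is real valued on $[0,\infty)\times\R^3$, and
\[
\cN(v,w)=h^{\alpha\beta\gamma}\,\pa_\alpha\pa_\beta v\,\pa_\gamma w .
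\]
Greek indices run over $0,\dots,3$ and Latin indices over $1,2,3$. The constants $h^{\alpha\beta\gamma}$ satisfy
\begin{equation}\label{null}
h^{\alpha\beta\gamma}=h^{\beta\alpha\gamma},\qquad h^{00\gamma}=0,\qquad h^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0\ \text{ for null }\xi .
\end{equation}
The scale invariant space for $\pa u$ is $\dot H^{3/2}$, and the classical local theory needs $\pa u\in H^{5/2+}$. We write $\Lambda=(1-\Delta_{\mathbb S^2})^{1/2}$ and $\pa u[0]=(u_1,\nabla u_0)$. Implicit constants depend only on $h$ and $\delta$.

\begin{theorem}\label{main}
Let $0<\delta<\frac16$. There is $c_0>0$ such that the following holds for all $M,N>0$ with $MN\le c_0$.

\textup{(i)} If
\begin{equation}\label{data}
\|\pa u[0]\|_{H^{\frac52+3\delta}}\le M,\qquad \|\Lambda^{2+\delta}\pa u[0]\|_{H^{\frac12+\delta}}\le N,
\end{equation}
then \eqref{eq} has a unique global solution with $\pa u\in C([0,\infty);H^{\frac52+3\delta})$, and
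\begin{equation}\label{bounds}
\sup_{t\ge0}\|\pa u(t)\|_{H^{\frac52+3\delta}}\lesssim M,\qquad
\sup_{t\ge0}\|\Lambda^{2+\delta}\pa u(t)\|_{H^{\frac12+\delta}}\lesssim N .
\end{equation}

\textup{(ii)} The difference $z=u-\tilde u$ of two such solutions satisfies
\begin{equation}\label{lipglobal}
\sup_{t\ge0}\|\pa z(t)\|_{H^{\frac32+3\delta}}\lesssim \|\pa z[0]\|_{H^{\frac32+3\delta}}
+M\Big(\frac MN\Big)^{\frac{\delta}{4+2\delta}}\|\Lambda^{1+\delta}\pa z[0]\|_{H^{\frac12+\delta}} .
\end{equation}
In particular, on the set \eqref{data}, the map $\pa u[0]\mapsto\pa u$ is continuous from $H^{\frac32+3\delta}$ to $C_b([0,\infty);H^{\frac32+3\delta})$.

\textup{(iii)} For every $t\ge0$,
\begin{equation}\label{liplocal}
\|\pa z(t)\|_{H^{\frac32+3\delta}}\lesssim e^{CMt}\|\pa z[0]\|_{H^{\frac32+3\delta}} .
\end{equation}
\end{theorem}

The hypothesis of \cite[Theorem 1.1]{ZZ} is $(MN)^{1+\frac\delta2}+M^{1-\frac\delta4}N^{1+\frac{5\delta}4}\ll1$, which implies ours. So Theorem \ref{main} contains the existence, the uniqueness, both bounds and the continuous dependence asserted there.

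That theorem makes one further assertion, namely \eqref{lipglobal} without its last term. If the constant may depend on $M$ and on the time interval, this is \eqref{liplocal}. With a constant independent of time, as stated in \cite{ZZ}, we do not prove it, because it is false.

\begin{proposition}\label{counter}
Consider the equation $\Box u=\pa_1\pa_3u\,\pa_3u-\pa_3^2u\,\pa_1u$. For all $M,N>0$ with $MN\le c_0$ and all $T\ge2$, there are two different solutions with data satisfying \eqref{data} such that
\[
\|\pa(u-\tilde u)(T)\|_{H^{\frac32+3\delta}}\gtrsim M\sqrt{\log T}\;\|\pa(u-\tilde u)[0]\|_{H^{\frac32+3\delta}} .
\]
\end{proposition}

Thus the Lipschitz constant in $H^{\frac32+3\delta}$ must grow with both $M$ and $T$.

The proof of Theorem \ref{main} rests on two observations.

First, the null condition is needed only very far from the origin. For a wave of spatial and angular frequency at most $L$, the local energy estimate alone handles the region $|x|\le L^{C}$, at the price of a small power of $L$. Outside that region we can afford to lose derivatives, and it is enough to integrate along radial light rays and use the energy flux through cones. This replaces the div-curl lemma.

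Second, we put the rotations and the scaled derivatives $(N/M)^{\frac1{2+\delta}}\pa_i$ into one family $\Gamma$. Then $\Gamma u$, $\nabla u$ and differences of solutions all solve linear systems of the same kind, which we estimate once. We commute only vector fields with the equation, and reach fractional orders by interpolation. Consequently we need no commutator estimates for frequency projections, no kernel bounds on the sphere and no local energy estimates with moving centres. The bootstrap involves a single quantity.

\begin{remark}
Several tools are borrowed. Pairing $|x|^{-1}$ decay with local energy estimates is due to Keel, Smith and Sogge \cite{KSS}. The multiplier proof of such estimates comes from \cite{S,MS}, and weights singular at the origin from \cite{HWY}. The flux estimate is Alinhac's ghost weight estimate \cite{A}, which is combined with local energy in \cite{LNS}. Placing one factor of a null form in $L^\infty$ and the other in an energy norm is in the spirit of \cite{KRT}. Wang \cite{W} obtained fractional local energy estimates by interpolation. From \cite{ZZ} we take the weight $\mu$ below, the decomposition in both spatial and angular frequency, and the shape of the bilinear estimate, but we use none of the results of that paper. The phase shift behind Proposition \ref{counter} is the high-low frequency mechanism of Koch and Tzvetkov \cite{KT}.
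\end{remark}

Section 2 fixes notation and function spaces. Section 3 contains the energy estimates and Section 4 the null form estimates. Section 5 treats the linearized equation, and Section 6 proves Theorem \ref{main}. Proposition \ref{counter} is proved in the appendix.

\section{Preliminaries}

\subsection{Notations and conventions}
We set
\[
s=\tfrac12+\delta,\qquad \sigma=\tfrac52+3\delta,\qquad \theta=\tfrac{\delta}{100},\qquad
\kappa=(N/M)^{\frac1{2+\delta}},\qquad K=\kappa^{-\frac\delta2}.
\]
Note that $K\kappa^{-1}=\sqrt{M/N}$. As usual $x=r\omega$, $\nabla=\omega\pa_r+\slashed\pa$, $D_\pm=\pa_t\pm\pa_r$, $\Omega_{ij}=x_i\pa_j-x_j\pa_i$ and $\pa=(\pa_t,\nabla)$. The letter $\Gamma$ stands for the family
\[
\Gamma\in\{1,\ \kappa,\ \kappa\pa_i,\ \Omega_{ij}\},
\]
and norms of families are summed over their members. The norm $L^2_\omega$ is taken on $\mathbb S^2$ with $t$ and $r$ fixed.

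In Sections 2--5 we work on a strip $[0,T]\times\R^3$, and all constants are independent of $T$ and $\kappa$. All functions there are \emph{Schwartz}, meaning that they lie in $C^\infty([0,T];\mathcal S(\R^3))$.

\subsection{Expressions for null forms}
A \emph{null form} is an expression $Q(w,v)=q^{\alpha\beta}\pa_\alpha w\,\pa_\beta v$ with constant coefficients such that $q^{\alpha\beta}\xi_\alpha\xi_\beta=0$ for null $\xi$. We write $\sum Q(w,v)$ for a sum of boundedly many null forms, with bounded coefficients, in members of the families $w$ and $v$. Put
\[
\bp_\pm=\nabla\pm\omega\,\pa_t,\qquad
\cG(w,v)=|\bp_+w|\,|\bp_-v|+|\bp_-w|\,|\bp_+v| .
\]
Then $|\bp_\pm v|^2=|D_\pm v|^2+|\slashed\pa v|^2$ and $|\bp_+v|+|\bp_-v|\sim|\pa v|$. We also write
\[
H^{\alpha\beta}=h^{\alpha\beta\gamma}\pa_\gamma u,\qquad \Box_uv=\Box v-H^{\alpha\beta}\pa_\alpha\pa_\beta v=\Box v-\cN(v,u).
\]
The following algebraic facts are standard.

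\begin{lemma}\label{alg}
We have $\cN(v,w)=\sum Q(\nabla v,w)$ and $|Q(w,v)|\lesssim\cG(w,v)$. Moreover, with $\cG'=\cG(\nabla u,v)+|\Box u||\pa v|$,
\begin{equation}\label{dH}
|\pa_\alpha H^{\alpha\beta}\pa_\beta v|\lesssim\cG',\qquad
|\pa_\gamma H^{\alpha\beta}\pa_\alpha v\,\pa_\beta v|\lesssim \cG'\,|\pa v| .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the Minkowski form. The cubic $h^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$ vanishes on the light cone, so it equals $\ell(\xi)m(\xi,\xi)$ with $\ell$ linear. Since $h^{000}=0$, $\ell$ does not involve $\xi_0$, and the symbol $\ell(\xi)m(\xi,\eta)$ has the required form. After subtracting it we may assume that the cubic vanishes identically. Polarization then gives $h^{0\beta0}=-\frac12h^{00\beta}=0$ and
\[
h^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\eta_\gamma=\tfrac23h^{\alpha\beta\gamma}\xi_\alpha(\xi_\beta\eta_\gamma-\xi_\gamma\eta_\beta).
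\]
The terms with $\alpha\neq0$ have the required form, and so do the remaining ones:
\[
\xi_0(\xi_i\eta_j-\xi_j\eta_i)=\xi_i(\xi_0\eta_j-\xi_j\eta_0)-\xi_j(\xi_0\eta_i-\xi_i\eta_0).
\]

For either sign, $\pa v=n\,\pa_tv+(0,\bp_\pm v)$ with the null vector $n=(1,\mp\omega)$. Put $a_\pm=|\bp_\pm w|$ and $b_\pm=|\bp_\pm v|$. Then
\[
|Q(w,v)|\lesssim a_\pm|\pa v|+|\pa w|\,b_\pm\lesssim a_\pm b_\pm+\cG(w,v),
\]
and $\min(a_+b_+,a_-b_-)\le(a_+b_-\,a_-b_+)^{1/2}\le\cG(w,v)$.

The same argument, with $\pa^2u=n\otimes n\,\pa_t^2u+O(|\bp_\pm\pa u|)$ and \eqref{null}, gives \eqref{dH} with $\cG(\pa u,v)$ in place of $\cG'$. Finally, the components $\bp_i$ of $\bp_\pm$ satisfy
\[
\pm\bp_i\pa_tu=\omega_k(\bp_k\pa_iu-\bp_i\pa_ku)+\omega_i(\bp_k\pa_ku+\Box u),
\]
so that $\cG(\pa u,v)\lesssim\cG'$.
\end{proof}

The class of null forms is invariant under rotations and under exchanging the two arguments. The Leibniz rule therefore gives
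\begin{equation}\label{comm}
\begin{aligned}
\Gamma Q(w,v)&=\textstyle\sum Q(\Gamma w,v)+\sum Q(w,\Gamma v),\\
\Box_u\nabla v&=\textstyle\nabla\Box_uv+\sum Q(\nabla u,\nabla v),\\
\Box_u\Gamma v&=\textstyle\Gamma\Box_uv+\sum Q(\Gamma u,\nabla v).
\end{aligned}
\end{equation}

\subsection{Function spaces and frequency decomposition}
Let $\mu=r^{\theta-1}\jr^{-2\theta}$. Our basic norms are
\begin{gather*}
\|v\|_X=\|\pa v\|_{L^\infty_tL^2_x}+\|\mu^{\frac12}\pa v\|_{L^2_{t,x}}+\Phi(v),\\
\Phi(v)=\sup_{\pm,\ c\in\R}\big\|\jr^{-\frac\theta2}\langle t\mp r-c\rangle^{-1}\bp_\pm v\big\|_{L^2_{t,x}},\\
\|F\|_Y=\|\mu^{-\frac12}F\|_{L^2_{t,x}},\qquad \|v\|_W=\|r^{\frac{1-\theta}2}\Box v\|_{L^2_{t,x}} .
\end{gather*}

Let $\lambda,\rho\in\{1,2,4,\dots\}$, and let $P_\lambda$ be the smooth, radial, inhomogeneous Littlewood--Paley projections. They commute with $\Lambda$. For $p=(\lambda,\rho)$ put
\[
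v_p=\mathbf 1_{[\rho,2\rho)}(\Lambda+\kappa\lambda)\,P_\lambda v,\qquad\text{so that}\qquad v=\sum_pv_p .
\]
The piece $v_p$ vanishes unless
\begin{equation}\label{index}
\kappa\lambda<2\rho,
\end{equation}
and from now on $p$ ranges over such pairs only.

We say that $v$ has \emph{type $p$} if its spatial Fourier support lies in $\{|\xi|\lesssim\lambda\}$ and it involves only spherical harmonics of degree $\lesssim\rho$. The piece $v_p$ has type $p$, and so do $\pa v_p$ and $\Gamma v_p$, since a derivative raises the degree by at most one. A product of functions of types $p_1$ and $p_2$ has type $(\max\lambda_i,\max\rho_i)$.

Define
\begin{gather*}
\|v\|_{X^b}^2=\sum_\lambda\lambda^{2b}\|P_\lambda v\|_X^2,\qquad
\|v\|_{X^{s,a}}^2=\sum_p\lambda^{2s}\rho^{2a}\|v_p\|_X^2,\\
\|v\|_Z=\|v\|_{X^{s,1+\delta}}+\|v\|_W .
\end{gather*}
Let $\|v\|_{D^a}$ be the norm $X^{s,a}$ for $T=0$. By Plancherel's theorem,
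\begin{equation}\label{sob}
\sum_p\lambda^{2s}\rho^{2a}\|\pa v_p(t)\|_{L^2}^2\sim
\|\Lambda^a\pa v(t)\|_{H^s}^2+\kappa^{2a}\|\pa v(t)\|_{H^{s+a}}^2\qquad(a>0).
\end{equation}
Here one may replace $\nabla v$ by $|D|v$, because multiplication by $\xi_i/|\xi|$ is bounded on $H^a(\mathbb S^2)$ and $\sum_i\xi_i^2/|\xi|^2=1$.

\begin{lemma}\label{bern}
Let $\|\cdot\|$ be any of the norms $X,Y,W$. If $v$ has type $p$, then
\begin{equation}\label{b1}
\|\nabla v\|\lesssim\lambda\|v\|,\qquad \|\Gamma v\|\lesssim\rho\|v\| ,
\end{equation}
and the first bound needs only the condition on the Fourier support. For every $v$,
\begin{equation}\label{b2}
\begin{gathered}
\|v_p\|\lesssim\|P_\lambda v\|\lesssim\|v\|,\qquad \rho\|v_p\|\lesssim\|\Gamma v\|,\\
\lambda\|P_\lambda v\|\sim\|P_\lambda v\|+\|P_\lambda\nabla v\| .
\end{gathered}
\end{equation}
Moreover, for $a>0$,
\begin{equation}\label{b3}
\|v\|_{X^{s,a+1}}\sim\|\Gamma v\|_{X^{s,a}} .
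\end{equation}
\end{lemma}

\begin{proof}
We first show that convolution with $k_\lambda=\lambda^3k(\lambda\,\cdot)$, for $k\in\mathcal S$, is bounded uniformly in $\lambda\ge1$. Each of the weights $w=\mu$ and $w=r^{\theta-1}$ is decreasing, with $r^2w$ increasing. Hence its maximal function is $\lesssim w$, and $|k_\lambda|*w\lesssim w$. This gives boundedness on $L^2(w)$, and by duality on $L^2(w^{-1})$. For $\Phi$, we use $\big|\frac{x+y}{|x+y|}-\frac x{|x|}\big|\lesssim\langle y\rangle/\jr$ to get
\[
\Phi(v(\cdot-y))\lesssim\langle y\rangle^3\big(\Phi(v)+\|\jr^{-1}\pa v\|_{L^2_{t,x}}\big)\lesssim\langle y\rangle^3\|v\|_X ,
\]
and integrate against $|k_\lambda(y)|$.

Next, each of our norms is equivalent to a supremum of rotation invariant Hilbert seminorms. For these, spherical harmonics of different degrees are orthogonal. So bounded functions of $\Lambda$ are bounded operators, and $\|\Lambda v\|\sim\|v\|+\|\Omega v\|$.

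These two facts give \eqref{b1} and \eqref{b2}. For the bound on $\rho\|v_p\|$, note that either $\rho\le2\kappa\lambda$, or $\Lambda\ge\rho/2$ on the spectrum of $v_p$.

We turn to \eqref{b3}. The piece $(\Gamma v_p)_{p'}$ vanishes unless $\lambda'\lesssim\lambda$ and $\rho'\lesssim\rho$. So \eqref{b1} and Young's inequality bound the right side by the left. Conversely, if $\rho>2\kappa\lambda$ then $\rho\|v_p\|_X\lesssim\|v_p\|_X+\|(\Omega v)_p\|_X$. For each $\lambda$ there remain at most two values of $\rho$. They satisfy $\rho\sim\kappa\lambda$, and by \eqref{b2} and \eqref{index},
\[
\rho^{a+1}\|v_p\|_X\lesssim(\kappa\lambda)^a\sum_{\rho'>\kappa\lambda/2}\|(\Gamma v)_{\lambda,\rho'}\|_X
\lesssim\Big(\sum_{\rho'}\rho'^{2a}\|(\Gamma v)_{\lambda,\rho'}\|_X^2\Big)^{\frac12}. \qedhere
\]
\end{proof}

\subsection{Trace type inequalities}
Integrating inward from $r=\infty$ gives
\[
r\|f\|_{L^2_\omega}^2\le\|\nabla f\|_{L^2}^2,\qquad r^2\|f\|_{L^2_\omega}^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}.
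\]
If $\hat f$ is supported in $\{|\xi|\lesssim\lambda\}$, the second bound and Bernstein's inequality give
\begin{equation}\label{trace}
\|f\|_{L^2_\omega}\lesssim\min(\lambda^{\frac32},\lambda^{\frac12}r^{-1})\|f\|_{L^2}\lesssim\lambda^{\frac12+\theta}\jr^\theta\mu\,\|f\|_{L^2}.
\end{equation}
If $f$ involves only harmonics of degree $\lesssim\rho$, then
\begin{equation}\label{sphere}
\|f\|_{L^\infty_\omega}\lesssim\rho\|f\|_{L^2_\omega}.
\end{equation}
We apply both bounds to $\pa y_p$ and sum. Since $1\lesssim K\rho^{\delta/2}$ by \eqref{index}, we obtain
\begin{equation}\label{point}
|\pa y|\lesssim K\|y\|_Z\,\jr^\theta\mu .
\end{equation}

\section{Energy and local energy estimates}

\begin{proposition}\label{energy}
Let $u$ solve \eqref{eq}. Suppose that, for a sufficiently small $\eps$ and all $v$,
\begin{equation}\label{hyp}
|\pa u|+|\nabla\pa u|\lesssim\eps\jr^\theta\mu,\qquad \|\cG(\nabla u,v)\|_Y\lesssim\eps\|v\|_X .
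\end{equation}
Then
\[
\|v\|_X\lesssim\|\pa v(0)\|_{L^2}+\|\Box_uv\|_Y .
\]
\end{proposition}

\begin{proof}
The first hypothesis gives $|\pa u|\lesssim\eps\jr^{-1}$; for $r\le1$, integrate $\nabla\pa u$ radially from $r=1$. Hence $|H|\lesssim\eps\jr^{-1}$ and $|\Box u|\lesssim\eps\mu$. In the notation of Lemma \ref{alg}, it follows that $\|\cG'\|_Y\lesssim\eps\|v\|_X$. Put
\[
S=\|v\|_X+\|\mu^{\frac12}r^{-1}v\|_{L^2_{t,x}},\qquad E=\eps S^2+S\|\Box_uv\|_Y .
\]

We use three multipliers of the form $\cV v=V^\alpha\pa_\alpha v+\psi v$:
\[
\pa_tv,\qquad f\pa_rv+\frac frv,\qquad \jr^{-\theta}\arctan(t\mp r-c)\,\pa_tv,
\]
where $f=r^\theta/(1+r^\theta)$. Each satisfies $|V|+r|\psi|\lesssim1$ and $|\pa V|+|\psi|+r|\pa\psi|\lesssim\jr\mu$. Therefore
\begin{align*}
\cV v\,H^{\alpha\beta}\pa_\alpha\pa_\beta v
={}&\pa_\alpha\big(\cV v\,H^{\alpha\beta}\pa_\beta v-\tfrac12V^\alpha H^{\beta\gamma}\pa_\beta v\,\pa_\gamma v\big)
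-\cV v\,\pa_\alpha H^{\alpha\beta}\pa_\beta v\\
&+\tfrac12V^\gamma\pa_\gamma H^{\alpha\beta}\pa_\alpha v\,\pa_\beta v+O\big(\eps\mu|\pa v|(|\pa v|+r^{-1}|v|)\big).
\end{align*}
We integrate this, using Hardy's inequality for the boundary terms and \eqref{dH} for the two terms containing $\pa H$. The result is
\begin{equation}\label{pair}
\Big|\int_0^t\!\!\int\cV v\,\Box v\,dx\,dt'\Big|\lesssim E,\qquad 0\le t\le T .
\end{equation}

It remains to use the identities for the flat operator. The first multiplier gives
\[
\|\pa v\|_{L^\infty_tL^2_x}^2\lesssim\|\pa v(0)\|_{L^2}^2+E.
\]
For the other two, the boundary terms are $O(\|\pa v\|_{L^\infty_tL^2_x}^2)$. Up to these terms, the integral in \eqref{pair} for the second multiplier equals
\[
\iint\frac{f'}2\big(|\pa_tv|^2+|\pa_rv|^2\big)+\Big(\frac fr-\frac{f'}2\Big)|\slashed\pa v|^2-\frac{f''}{2r}v^2 .
\]
Since $f/r\ge f'\sim\mu$ and $-rf''\ge(1-\theta)f'$, this controls $\iint\mu(|\pa v|^2+r^{-2}v^2)$. For the third multiplier the integral equals, again up to boundary terms,
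\[
-\frac12\iint\jr^{-\theta}\langle t\mp r-c\rangle^{-2}|\bp_\pm v|^2+O\Big(\iint\mu|\pa v|^2\Big),
\]
and this controls $\Phi(v)^2$. Taken in this order, the three estimates give $S^2\lesssim\|\pa v(0)\|_{L^2}^2+E$. The proposition follows for small $\eps$.
\end{proof}

\section{Null form estimates}

\subsection{Integration along light rays}
The next lemma says that, far from the origin, the large derivatives of a wave are controlled by integrable functions of $t-r$ and $t+r$. It loses derivatives, which will be harmless.

\begin{lemma}\label{ray}
Let $w$ have type $p$, and let $B=\lambda\rho^2(\|w\|_X+\|w\|_W)$. There are functions $G_\pm\ge0$ with $\|G_\pm\|_{L^1(\R)}\lesssim B^2$ such that, for $r\ge1$,
\[
|\bp_\mp w|^2\lesssim r^{\theta-2}\int_{|c-(t\mp r)|\le1}G_\pm(c)\,dc+r^{-3}B^2 .
\]
\end{lemma}

\begin{proof}
The angular part satisfies
\[
|\slashed\pa w|\lesssim r^{-1}\rho^2\|w\|_{L^2_\omega}\lesssim r^{-\frac32}\rho^2\|\nabla w\|_{L^2}\le r^{-\frac32}B.
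\]
To treat $D_\mp w$, let $\mathbf w=(w,\nabla w)$ and $\Psi=rD_\mp\mathbf w$. In polar coordinates,
\[
D_\pm\Psi=r\Box\mathbf w\pm D_\pm\mathbf w+r^{-1}\Delta_{\mathbb S^2}\mathbf w,
\]
and so $\|D_\pm\Psi\|_{L^2_\omega}\lesssim r\|\Box\mathbf w\|_{L^2_\omega}+\rho\|\pa\mathbf w\|_{L^2_\omega}$. Define
\[
G_\pm(c)=\rho^2\sup\big\{r^{-\theta}\|\Psi\|_{L^2_\omega}^2:\ t\mp r=c,\ 0\le t\le T,\ r\ge1\big\},
\]
with $G_\pm(c)=0$ if this set is empty.

Follow the ray $t\mp r=c$ in the direction of increasing $r$ until it meets $t=T$ or $t=0$. Apply the fundamental theorem of calculus along it, and then integrate in $c$. This gives
\begin{align*}
\rho^{-2}\|G_\pm\|_{L^1}
&\lesssim\|\pa\mathbf w\|_{L^\infty_tL^2_x}^2+\int_0^T\!\!\int_1^\infty\big(r^{-1-\theta}\|\Psi\|_{L^2_\omega}^2+r^{1-\theta}\|D_\pm\Psi\|_{L^2_\omega}^2\big)\,dr\,dt\\
&\lesssim\rho^2\|\mathbf w\|_X^2+\|\mathbf w\|_W^2\lesssim\rho^{-2}B^2 .
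\end{align*}
Finally, $\pa_rD_\mp w=\omega\cdot D_\mp\nabla w$. By \eqref{sphere} and the Sobolev inequality on $[r,r+1]$,
\[
|D_\mp w|^2\lesssim\rho^2\int_r^{r+1}\|D_\mp\mathbf w(t,r'\cdot)\|_{L^2_\omega}^2\,dr'\lesssim r^{\theta-2}\int_r^{r+1}G_\pm(t\mp r')\,dr'. \qedhere
\]
\end{proof}

\subsection{Bilinear estimates}
Write $\|w\|_{(p)}=\|w\|_X+(\lambda\rho)^{-4}\|w\|_W$.

\begin{proposition}\label{bil}
If $w$ has type $p$, then for every $v$,
\begin{equation}\label{bilinear}
\|\cG(w,v)\|_Y\lesssim K\lambda^{\frac12+\theta}\rho^{1+\frac{3\delta}4}\|w\|_{(p)}\|v\|_X .
\end{equation}
If $\hat v$ is supported in $\{|\xi|\lesssim\lambda'\}$, the factor $\lambda^{\frac12+\theta}$ may be replaced by $\lambda'^{\frac12+\theta}$.
\end{proposition}

\begin{proof}
We split space at the radius $R=(\lambda\rho)^{24}$.

For $r\le R$ we ignore the null structure. By \eqref{sphere},
\[
\|\cG(w,v)\|_{L^2_\omega}\lesssim\rho\|\pa w\|_{L^2_\omega}\|\pa v\|_{L^2_\omega}.
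\]
Apply \eqref{trace} to $\pa w$, and put $\pa v$ in the local energy norm. This gives
\[
\|\mathbf 1_{r\le R}\,\cG(w,v)\|_Y\lesssim R^\theta\lambda^{\frac12+\theta}\rho\,\|w\|_X\|v\|_X .
\]
Applying \eqref{trace} to $\pa v$ instead gives the same bound with $\lambda'^{\frac12+\theta}$. By \eqref{index},
\[
R^\theta\le(\lambda\rho)^{\frac\delta4}\le\lambda^{\frac\delta2}\rho^{\frac\delta4}\lesssim K\rho^{\frac{3\delta}4}.
\]

For $r\ge R$ we have $\mu^{-1}\sim r^{1+\theta}$, and Lemma \ref{ray} gives
\begin{align*}
\|\mathbf 1_{r\ge R}\,\cG(w,v)\|_Y^2
\lesssim{}&\sum_\pm\int G_\pm(c)\iint_{r\ge R,\ |t\mp r-c|\le1}r^{2\theta-1}|\bp_\pm v|^2\,dx\,dt\,dc\\
&+B^2\iint_{r\ge R}r^{\theta-2}|\pa v|^2\,dx\,dt\\
\lesssim{}&R^{3\theta-1}B^2\|v\|_X^2 .
\end{align*}
Since $R^{\frac{3\theta-1}2}B\le R^{-\frac14}B\le\|w\|_{(p)}$, this part is $\lesssim\|w\|_{(p)}\|v\|_X$. That suffices, because $1\lesssim K\rho^{\delta/2}$.
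\end{proof}

The next lemma is proved like the usual product rules in Sobolev spaces.

\begin{lemma}\label{prod}
\textup{(a)} $\|\cG(y,v)\|_Y\lesssim K\|y\|_Z\|v\|_X$.

\textup{(b)} $Q(y,\Gamma z)=\sum_pF^p$, where $F^p$ has type $p$ and
\[
\big\|\lambda^s\rho^\delta\|F^p\|_Y\big\|_{\ell^2}\lesssim K\|y\|_Z\|z\|_Z .
\]

\textup{(c)} If $k+l\le1$, then $Q(\nabla^ky,\nabla^lz)=\sum_\lambda F^\lambda$, where $F^\lambda$ has Fourier support in $\{|\xi|\lesssim\lambda\}$ and
\[
\|F^\lambda\|_Y\lesssim K\lambda\big(\|y\|_Z\|P_\lambda z\|_X+\|z\|_Z\|P_\lambda y\|_X\big).
\]
\end{lemma}

\begin{proof}
Let $A_p(y)=\lambda^s\rho^{1+\delta}\|y_p\|_{(p)}$. By \eqref{b2}, $\|A_p(y)\|_{\ell^2}\lesssim\|y\|_Z$. Summing \eqref{bilinear} over $\rho$ gives
\begin{equation}\label{low}
\|\cG(\nabla^kP_\lambda y,v)\|_Y\lesssim K\lambda^{k-\frac\delta4}\|y\|_Z\|v\|_X,\qquad k=0,1 .
\end{equation}
Summing this over $\lambda$ proves (a).

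For (c), let $F^\lambda$ collect the terms $Q(\nabla^kP_{\lambda_1}y,\nabla^lP_{\lambda_2}z)$ with $\max(\lambda_1,\lambda_2)=\lambda$. Apply \eqref{low} to the factor of lower frequency and \eqref{b1} to the other, and sum over the lower frequency.

For (b), let $F^p$ collect the terms $Q(y_{p_1},\Gamma z_{p_2})$ with $\max(\lambda_1,\lambda_2)=\lambda$ and $\max(\rho_1,\rho_2)=\rho$. Write $\lambda_*=\min(\lambda_1,\lambda_2)$ and $\rho_*=\min(\rho_1,\rho_2)$. We apply Proposition \ref{bil}, taking for $w$ the factor with the smaller $\rho_i$. The operator $\Gamma$ costs at most $\rho$, so
\begin{align*}
\lambda^s\rho^\delta\|Q(y_{p_1},\Gamma z_{p_2})\|_Y
&\lesssim K\lambda^s\rho^{1+\delta}\lambda_*^{\frac12+\theta}\rho_*^{1+\frac{3\delta}4}\|y_{p_1}\|_{(p_1)}\|z_{p_2}\|_{(p_2)}\\
&\le K(\lambda_*\rho_*)^{-\frac\delta4}A_{p_1}(y)A_{p_2}(z).
\end{align*}
For fixed $p$, each value of $(\lambda_*,\rho_*)$ arises from at most four pairs $(p_1,p_2)$. By Cauchy--Schwarz, $(\lambda^s\rho^\delta\|F^p\|_Y)^2$ is $\lesssim K^2\sum A_{p_1}(y)^2A_{p_2}(z)^2$, summed over the pairs belonging to $p$. Summing over $p$ proves (b).
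\end{proof}

\section{The linearized equation}

Throughout this section $u$ and $\tilde u$ are smooth solutions of \eqref{eq} on $[0,T]$, compactly supported in $x$ and possibly equal. We assume that
\begin{equation}\label{small}
\eps:=K\kappa^{-1}\big(\|\Gamma u\|_Z+\|\Gamma\tilde u\|_Z\big)
\end{equation}
is sufficiently small. By \eqref{point} and Lemma \ref{prod}(a),
\begin{equation}\label{coef}
|\pa\Gamma u|\lesssim\kappa\eps\jr^\theta\mu,\qquad \|\cG(\Gamma u,v)\|_Y\lesssim\kappa\eps\|v\|_X,
\end{equation}
and the same holds for $\tilde u$. Since $\Gamma$ contains $\kappa$ and $\kappa\nabla$, the hypotheses \eqref{hyp} hold and Proposition \ref{energy} applies.

\begin{lemma}\label{interp}
\textup{(a)} If $\Box_uv=\sum_pF^p$ in $Y$, with $F^p$ of type $p$, then
\[
\|v\|_{X^{s,\delta}}\lesssim\|v\|_{D^\delta}+\big\|\lambda^s\rho^\delta\|F^p\|_Y\big\|_{\ell^2}.
\]

\textup{(b)} If $\Box_uv=\sum_\lambda F^\lambda$ in $Y$, with $F^\lambda$ of Fourier support in $\{|\xi|\lesssim\lambda\}$, then for $0<b<1$,
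\[
\|v\|_{X^b}\lesssim_b\|\pa v(0)\|_{H^b}+\big\|\lambda^b\|F^\lambda\|_Y\big\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $v^p$ solve $\Box_uv^p=F^p$ with the Cauchy data of $v_p$. It is Schwartz, since $H$ is smooth, small and compactly supported. Put $d_p=\|\pa v_p(0)\|_{L^2}+\|F^p\|_Y$. Proposition \ref{energy} gives $\|v^p\|_X\lesssim d_p$, and also $v=\sum_pv^p$ in $X$.

Now apply the same proposition to $\nabla v^p$ and $\Gamma v^p$. By \eqref{comm}, \eqref{b1} and \eqref{coef},
\[
\|\nabla v^p\|_X\lesssim\lambda d_p+\eps\|\nabla v^p\|_X,\qquad
\|\Gamma v^p\|_X\lesssim\rho\,d_p+\kappa\eps\|\nabla v^p\|_X .
\]
So $\|\nabla v^p\|_X\lesssim\lambda d_p$, and then $\|\Gamma v^p\|_X\lesssim\rho\,d_p$ by \eqref{index}. For $p'=(2^i\lambda,2^j\rho)=(\lambda',\rho')$, \eqref{b2} now yields
\[
\lambda'^s\rho'^\delta\|(v^p)_{p'}\|_X\lesssim2^{si+\delta j-\max(0,i,j)}\,\lambda^s\rho^\delta d_p .
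\]
The kernel is summable over $(i,j)\in\mathbb Z^2$, because $s,\delta>0$ and $s+\delta<1$. Young's inequality proves (a). The proof of (b) is the same without $\rho$ and $\Gamma$, and its kernel is $2^{bi-\max(0,i)}$.
\end{proof}

\begin{proposition}\label{lin}
Let $z$ be a family of boundedly many functions, each of which satisfies an equation of the form
\begin{equation}\label{system}
\Box_uz=\textstyle\sum Q(\nabla\tilde u,z).
\end{equation}
Then
\begin{align}
\|z\|_Z&\lesssim\|z\|_{D^{1+\delta}},\label{linZ}\\
\|z\|_{X^{\sigma-1}}&\lesssim\|\pa z(0)\|_{H^{\sigma-1}}+K\|z\|_Z\big(\|u\|_{X^\sigma}+\|\tilde u\|_{X^\sigma}\big).\label{linX}
\end{align}
\end{proposition}

\begin{proof}
Since $\kappa\nabla$ belongs to $\Gamma$, \eqref{comm} gives
\[
\Box_u\Gamma z=\kappa^{-1}\sum\big[Q(\Gamma u,\Gamma z)+Q(\Gamma\tilde u,\Gamma z)+Q(z,\Gamma\Gamma\tilde u)\big].
\]
Each term is covered by Lemma \ref{prod}(b), with $z$ as one of the two functions and $\Gamma u$ or $\Gamma\tilde u$ as the other. By \eqref{b3} and Lemma \ref{interp}(a),
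\[
\|z\|_{X^{s,1+\delta}}\lesssim\|\Gamma z\|_{X^{s,\delta}}\lesssim\|z\|_{D^{1+\delta}}+\eps\|z\|_Z .
\]
Next, by \eqref{coef},
\[
|\Box z|\lesssim|\pa u||\pa\nabla z|+|\pa\nabla\tilde u||\pa z|\lesssim\eps\jr^\theta\mu\,|\pa\Gamma z|.
\]
Since $r^{\frac{1-\theta}2}\jr^\theta\mu=\mu^{\frac12}$, this gives $\|z\|_W\lesssim\eps\|\Gamma z\|_X\lesssim\eps\|z\|_Z$. Adding the two bounds and absorbing the small terms proves \eqref{linZ}.

For \eqref{linX}, let $y=(\nabla u,\nabla\tilde u)$, so that $K\|y\|_Z\lesssim\eps$. By \eqref{comm}, both $\Box_uz$ and $\Box_u\nabla z$ are sums of terms $Q(\nabla^ky,\nabla^lz)$ with $k+l\le1$. Apply Lemma \ref{prod}(c) and Lemma \ref{interp}(b) to $z$ and $\nabla z$, with $b=\sigma-2\in(0,1)$. In view of \eqref{b2}, we get
\[
\|z\|_{X^{\sigma-1}}\lesssim\|\pa z(0)\|_{H^{\sigma-1}}+\eps\|z\|_{X^{\sigma-1}}+K\|z\|_Z\|y\|_{X^{\sigma-1}} .
\]
The middle term is absorbed, and \eqref{linX} follows.
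\end{proof}

\section{Proof of the global well-posedness results}

\subsection{Closing the bootstrap argument}
Suppose first that $u_0,u_1\in C_c^\infty$ satisfy \eqref{data}. Then $\|\pa u[0]\|_{L^\infty}\lesssim\sqrt{MN}$ by interpolation and Sobolev embedding. We use the classical local theory \cite[Section 6.4]{H}: there is a smooth local solution, compactly supported in $x$, and it can be continued as long as $\pa u$ stays uniformly small and $\pa^2u$ stays bounded.

Let $\eps(T)$ be the quantity \eqref{small} with $\tilde u=u$. It is finite, and it is continuous in $T$ by dominated convergence. By \eqref{b3}, \eqref{sob} and the choice of $\kappa$,
\[
\|\Gamma u\|_{D^{1+\delta}}\sim\|u\|_{D^{2+\delta}}\lesssim N+\kappa^{2+\delta}M=2N .
\]
Hence $\eps(0)\lesssim\sqrt{MN}$.

Since $\Box_uu=0$, \eqref{comm} shows that the family $z=\Gamma u$ satisfies \eqref{system} with $\tilde u=u$. As long as $\eps(T)$ is below the threshold of Section 5, \eqref{linZ} therefore gives
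\begin{equation}\label{Nbound}
\|\Gamma u\|_Z\lesssim N,\qquad\text{that is,}\qquad\eps(T)\lesssim\sqrt{MN}.
\end{equation}
If $c_0$ is small, \eqref{Nbound} holds throughout the interval of existence, by continuity.

The family $z=(u,\nabla u)$ also satisfies \eqref{system}, and for it $K\|z\|_Z\lesssim\eps$. So \eqref{linX} gives $\|u\|_{X^\sigma}\lesssim M+\eps\|u\|_{X^\sigma}$, and hence
\begin{equation}\label{Mbound}
\|u\|_{X^\sigma}\lesssim M .
\end{equation}
It follows that $|\pa u|\lesssim\sqrt{MN}$ and $|\pa^2u|\lesssim M$, where we use the equation for $\pa_t^2u$. Thus $u$ is global. The bounds \eqref{bounds} follow from \eqref{Mbound}, \eqref{Nbound}, \eqref{b3} and \eqref{sob}.

\subsection{Proof of Theorem \ref{main}}
Let $u,\tilde u$ be two of these smooth solutions. Their difference $z$ satisfies
\begin{equation}\label{diff}
\Box_uz=\cN(\tilde u,z),
\end{equation}
which has the form \eqref{system}. By Proposition \ref{lin}, \eqref{Mbound} and \eqref{sob},
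\[
\|z\|_{X^{\sigma-1}}\lesssim\|\pa z[0]\|_{H^{\sigma-1}}+KM\big(\|\Lambda^{1+\delta}\pa z[0]\|_{H^s}+\kappa^{1+\delta}\|\pa z[0]\|_{H^{\frac32+2\delta}}\big).
\]
Since $KM\kappa^{1+\delta}=\sqrt{MN}$, this is \eqref{lipglobal}.

The bound \eqref{liplocal} is classical. For $J=\langle D\rangle^{\sigma-1}$, the Kato--Ponce inequality \cite{KP,KPV} states that
\[
\|[J,f]g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{\sigma-2}}+\|Jf\|_{L^6}\|g\|_{L^3}.
\]
The right side is $\lesssim\|f\|_{H^\sigma}\|g\|_{H^{\sigma-2}}$. Also $H^{\sigma-1}$ is an algebra. So \eqref{diff} gives $\|\Box_uJz\|_{L^2}\lesssim M\|\pa z\|_{H^{\sigma-1}}$. As $|\pa H|\lesssim M$, the standard energy inequality and Gronwall's lemma give \eqref{liplocal}.

Now take general data satisfying \eqref{data}, and approximate them in both norms by $C_c^\infty$ data. To do so, cut off the spatial and angular frequencies, mollify radially on the Fourier side, and truncate the resulting Schwartz functions. The approximating data eventually satisfy \eqref{data} with $2M$ and $2N$.

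By \eqref{lipglobal}, the gradients of the corresponding solutions converge in $C_b([0,\infty);H^{\sigma-1})$. The limit solves \eqref{eq}, and \eqref{bounds}--\eqref{liplocal} pass to the limit. Fatou's lemma and \eqref{Mbound} give
\[
\sum_\lambda\lambda^{2\sigma}\sup_{t\ge0}\|P_\lambda\pa u(t)\|_{L^2}^2\lesssim M^2 .
\]
Each $P_\lambda\pa u$ is continuous in $L^2$, so $\pa u\in C([0,\infty);H^\sigma)$.

If $\tilde u$ is any other solution in this class with the same data, then $\nabla\pa\tilde u$ is bounded on finite time intervals. The standard $L^2$ energy inequality for \eqref{diff} then gives $\tilde u=u$. Finally, the continuity in (ii) follows from \eqref{lipglobal} and
\[
\|\Lambda^{1+\delta}\pa z[0]\|_{H^s}\le(2N)^{\frac{1+\delta}{2+\delta}}\|\pa z[0]\|_{H^s}^{\frac1{2+\delta}} .
\]
This completes the proof. \qed

\appendix
\section{Proof of Proposition \ref{counter}}

Here $\cN(v,w)=\pa_1\pa_3v\,\pa_3w-\pa_3^2v\,\pa_1w$. A low frequency wave $w$ shifts the phase of a high frequency wave moving in the direction $e_3$. The shift is proportional to the integral of $\pa_1w$ along the ray, and Sobolev norms of $w$ do not control this integral uniformly in $T$.

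\subsection*{The low frequency wave}
Fix a real Schwartz function $\chi\ne0$ with $\hat\chi\in C_c^\infty$. Then $|\widehat{\chi^2}|\gtrsim1$ on some ball $\{|\xi|\le r_0\}$. Put
\[
I(w)=\int_0^T\!\!\int\pa_1w(t,x)\,\chi(x-te_3)^2\,dx\,dt .
\]
Consider the waves $w=e^{-it|D|}w_0$ with $\hat w_0\in C_c^\infty(\{r_0/2<|\xi|<r_0\})$ and $\|\pa w(0)\|_{H^{\sigma-1}}\le1$. By Plancherel's theorem and duality, the supremum of $|I(w)|^2$ over these waves is comparable to
\[
\int_{\frac{r_0}2<|\xi|<r_0}\frac{\xi_1^2}{|\xi|^2}\,\frac{|1-e^{-iT(|\xi|-\xi_3)}|^2}{(|\xi|-\xi_3)^2}\,d\xi
\gtrsim\int_{r_0/2}^{r_0}\int_0^1|1-e^{-iT\tau q}|^2\,\frac{dq}q\,d\tau\gtrsim\log T .
\]
Here we used polar coordinates with $\tau=|\xi|$ and $q=1-\xi_3/|\xi|$. Taking a real or an imaginary part, we obtain a real free wave $w$, with Schwartz data and compact Fourier support, such that
\begin{equation}\label{Iw}
\|\pa w(0)\|_{H^{\sigma-1}}\le1,\qquad |I(w)|\gtrsim\sqrt{\log T}.
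\end{equation}

\subsection*{The two solutions}
Let $n\to\infty$. The symbols $O$ and $o$ refer to this limit and may depend on $M,N,T,w$. Let $\phi=n^{-1}e^{-it|D|}(e^{inx_3}\chi)$. Since $|ne_3+\xi|=n+\xi_3+O(n^{-1})$ on the support of $\hat\chi$, with all derivatives,
\begin{equation}\label{wkb}
\phi=n^{-1}e^{in(x_3-t)}\big(\chi(x-te_3)+O(n^{-1})\big),
\end{equation}
where the error is measured in $C^\infty([0,T];\mathcal S)$. With a small constant $c_1=c_1(\delta)>0$, set
\[
a=c_1Mn^{-\sigma},\qquad b=n^{\frac12}a,\qquad \eta=nab,
\]
and define the free waves $u^0=a\operatorname{Re}\phi$ and $\tilde u^0=u^0+bw$.

We have $\|\pa u^0(0)\|_{H^\sigma}\le M/2$. Each rotation field costs a factor $O(n)$, so by interpolation
\[
\|\Lambda^{2+\delta}\pa u^0(0)\|_{H^s}=O(an^{\frac52+2\delta})=O(n^{-\delta}).
\]
For large $n$, the data of $u^0$ and of $\tilde u^0$ therefore satisfy \eqref{data}. Let $u$ and $\tilde u$ be the corresponding solutions.

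The quantities $na^2$, $ab$ and $b^2$ are all $o(\eta)$. Hence, in $L^\infty([0,T];L^2)$,
\begin{equation}\label{sizes}
\cN(u^0,u^0)=o(\eta),\qquad \cN(\tilde u^0,\tilde u^0)=b\,\cN(u^0,w)+o(\eta)=O(\eta).
\end{equation}
The function $y=\tilde u-\tilde u^0$ has zero data and satisfies
\begin{equation}\label{yeq}
\Box y=\cN(y,\tilde u)+\cN(\tilde u^0,y)+\cN(\tilde u^0,\tilde u^0).
\end{equation}
Since $\pa^2\tilde u$ and $\pa^2\tilde u^0$ are uniformly bounded, the standard energy inequality gives $\|\pa y\|_{L^2}=O(\eta)$ on $[0,T]$. In the same way $\|\pa(u-u^0)\|_{L^2}=o(\eta)$. In particular $\|\pa\tilde u\|_{L^2}=O(b)$, and interpolation with \eqref{bounds} gives $\|\nabla\pa\tilde u\|_{L^2}=o(1)$.

\subsection*{The phase shift}
Since $\phi$ is a free wave,
\[
\int\pa y(T)\cdot\overline{\pa\phi(T)}\,dx=\int_0^T\!\!\int\Box y\;\overline{\pa_t\phi}\,dx\,dt .
\]
We insert \eqref{yeq}. After an integration by parts in $x_3$, the first term contributes
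\[
O(\eta)\sup_{[0,T]}\big(\|\nabla\pa\tilde u\|_{L^2}+n\|\pa\tilde u\|_{L^2}\big)=o(\eta),
\]
because $nb\to0$. The second contributes $O(na\eta)=o(\eta)$. For the third, \eqref{wkb} gives, in $L^2$,
\begin{align*}
\cN(u^0,w)&=na\cos(n(x_3-t))\,\chi(x-te_3)\,\pa_1w+O(a),\\
\overline{\pa_t\phi}&=ie^{-in(x_3-t)}\chi(x-te_3)+O(n^{-1}).
\end{align*}
By \eqref{sizes} and the Riemann--Lebesgue lemma, it contributes $\frac i2\eta I(w)+o(\eta)$.

Now $\tilde u-u=bw+y-(u-u^0)$, and the Fourier supports of $w$ and $\phi$ are disjoint for large $n$. Therefore
\[
\Big|\int\pa(\tilde u-u)(T)\cdot\overline{\pa\phi(T)}\,dx\Big|=\tfrac12\eta|I(w)|+o(\eta).
\]
The left side is $\lesssim n^{1-\sigma}\|\pa(\tilde u-u)(T)\|_{H^{\sigma-1}}$, while $\eta=c_1Mn^{1-\sigma}b$. By \eqref{Iw}, for large $n$,
\[
\|\pa(\tilde u-u)(T)\|_{H^{\sigma-1}}\gtrsim M\sqrt{\log T}\;b\ge M\sqrt{\log T}\,\|\pa(\tilde u-u)[0]\|_{H^{\sigma-1}} .
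\]
This proves the proposition. \qed

\end{document}
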